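\documentclass[preprint,prb]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\epsilon}
\newcommand{\eb}{\bar\epsilon}
\newcommand{\dg}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\cs}{\mathsf{s}}
\newcommand{\ct}{\mathsf{t}}
\newcommand{\cu}{\mathsf{u}}

\begin{document}

\title{Critical Universality and Reentrance of the $SU(2)$ Gauge Glass Model
Analyzed by the Three-Loop Renormalization Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the renormalization-group theory of the $SU(2)$ gauge glass and
evaluate it to three loops near two and six dimensions. In $d=2+\ep$, the
ferromagnetic boundary is in the pure $O(4)$ class at every disorder strength
below that of the multicritical point. At that point,
$1/\nu=\ep+\frac29\ep^2+\frac{16}{81}\ep^3$ and
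$\eta=-\frac29\ep^2+\frac{19}{162}\ep^3$. The low-temperature part of the
boundary is governed by a zero-temperature fixed point. It is vertical through
two loops and reentrant at three loops, with a universal shape that we obtain
in closed form. Near six dimensions, the spin-glass transition is independent
of the disorder strength. To all orders in $6-d$, its exponents are those of
the $m$-component vector spin glass at $m=-2$. The multicritical exponent $\nu$
is common to all simple gauge groups through three loops near two dimensions,
but depends on the symmetry at first order near six. Extrapolations of the
$2+\ep$ series are compared with recent three-dimensional simulations.
\end{abstract}

\maketitle

\section{Introduction}

Gauge glass (GG) models are among the few frustrated random magnets for which
exact information is available in finite dimensions. Their local symmetry
singles out the Nishimori line (NL). This line passes through the multicritical
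point (MCP) and restricts the arrangement of the ferromagnetic (FM),
paramagnetic (PM), and spin-glass (SG) phases.~\cite{Nishimori,ON} The
symmetry alone does not give the critical exponents. Nor does it decide whether
the FM boundary below the MCP is vertical or reentrant.

Takada, Terasawa, Osada, and Ozeki~\cite{TTOO} recently simulated the
three-dimensional $SU(2)$ GG. They found $O(4)$ exponents at two nonzero
disorder strengths on the FM-PM boundary, different exponents at the MCP, and
mutually compatible exponents at two points on the PM-SG boundary. They left
open the FM boundary below the MCP, the SG transition at other disorder
strengths, and the superuniversality of the MCP proposed by
Delfino.~\cite{Delfino}

Analytical results for non-Abelian GGs are scarce. Garban and
Spencer~\cite{GS} proved FM order on the low-temperature part of the NL for
$d\ge3$. Nahum and Jacobsen~\cite{NJ} proposed a sigma-model treatment of the
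equivalent inference problem and deferred the study of its beta function.
One-loop flows are known for spiral magnets with a related random gauge
field~\cite{HCM} and for a sigma model associated with the Ising
NL.~\cite{GRL} Expansions about six dimensions exist for vector
SGs,~\cite{HLC,Green} the XY GG,~\cite{HM} and the Ising MCP,~\cite{LH} and the
Ising series have now reached five loops.~\cite{ADKW} For numerical and
rigorous work on reentrance in other SG models, see Refs.~\onlinecite{CPV} and
\onlinecite{Pei}.

Here we treat whole phase boundaries of the $SU(2)$ GG by the renormalization
group (RG). The central result is the three-loop flow of temperature and
disorder in $d=2+\ep$, Eq.~(\ref{flow}). It extends $O(4)$ universality from
weak disorder all the way to the MCP, gives both relevant exponents of the MCP,
and identifies a further universality class at lower temperatures. It also
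shows that the boundary is reentrant, Eq.~(\ref{reent}). In $d=6-\eb$ we
identify the SG and multicritical classes to all orders and compute their
exponents to third order. The derivations use the replica method and
perturbative RG. They are controlled for small $\ep$ or $\eb$, and statements
about $d=3$ are extrapolations.

Section~\ref{sec:models} derives the two field theories from the lattice model.
Section~\ref{sec:method} contains the loop calculations.
Section~\ref{sec:results} checks them and applies them to each boundary, and
Section~\ref{sec:disc} turns to three dimensions.

\section{Models}
\label{sec:models}

\subsection{$SU(2)$ gauge glass model}

On the hypercubic lattice, the model is~\cite{ON,TTOO}
\begin{equation}
\mathcal H=-\sum_{\langle ij\rangle}\Tr(\phi_i\omega_{ij}\phi_j^\dagger),
\qquad P(\omega_{ij})\propto\exp(D\,\Tr\,\omega_{ij}),
\end{equation}
with spins $\phi_i\in SU(2)$ and independent quenched bonds
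$\omega_{ij}\in SU(2)$. We identify $SU(2)$ with the unit quaternions, so that
$\Tr=2\,\mathrm{Re}$. The pure $O(4)$ model is $1/D=0$, and the NL is $1/D=T$.

\subsection{Results of gauge theory and observables}

Introduce replicas $\phi^1,\dots,\phi^n$, with $n\to0$ at the end. The factor
$P$ is the Boltzmann weight of one more replica, $\phi^0=1$, at inverse
temperature $D$. Averaging over the gauge transformations
$\phi_i^a\to\phi_i^a\theta_i$,
$\omega_{ij}\to\theta_i^\dagger\omega_{ij}\theta_j$ makes $\phi^0$ a
fluctuating field, as in the Ising case.~\cite{GHLM,LH} Put $\kappa_0=D$ and
$\kappa_a=1/T$ for $a\ge1$. The weight of a bond is then
\begin{equation}
\int\dd\omega\,\exp\Big[2\sum_{a=0}^n\kappa_a\,
\re(\phi_i^a\omega\phi_j^{a\dagger})\Big]=\frac{I_1(2\rho)}{\rho},
\qquad
\rho^2=\sum_{a,b}\kappa_a\kappa_b\,\re(Q_i^{ab}Q_j^{ba}),
\label{bond}
\end{equation}
where $I_1$ is a modified Bessel function and $Q^{ab}=\phi^a\phi^{b\dagger}$.
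The field $Q^{a0}$ is the FM order parameter, and $Q^{ab}$ with $a,b\ge1$ is
the SG order parameter. The weight is invariant under independent global
rotations $\phi^a\to h_a\phi^a$ and under the permutation group $S_n$. On the
NL the latter is enlarged to $S_{n+1}$.

\subsection{Sigma model}

For small $T$ and $1/D$, we write $\omega=e^{A}$ and expand Eq.~(\ref{bond}) in
gradients:
\begin{equation}
S=\frac1{4\pi}\int\dd^dx\sum_{a=0}^n\frac1{t_a}
\big\|\phi^{a\dagger}\partial_\mu\phi^a-A_\mu\big\|^2,
\qquad t_a=\frac1{2\pi\kappa_a}.
\label{sigma}
\end{equation}
The norm on the Lie algebra $\mathfrak g$ of imaginary quaternions is
$\|x\|^2=2|x|^2$. With this choice the bracket $f(x,y)=\frac12[x,y]$ satisfies
$f_{\alpha\gamma\delta}f_{\beta\gamma\delta}=\delta_{\alpha\beta}$. Our
calculation of the flow uses only this normalization and the Jacobi identity,
so it applies to any compact simple group $G$.

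Eliminating $A_\mu$ gives a sigma model on $G^{n+1}/G$ with the quotient
metric. Its tangent space is $V\otimes\mathfrak g$, where
\begin{equation}
V=\Big\{v\in\mathbb R^{n+1}:\sum_a\frac{v_a}{t_a}=0\Big\},\qquad
(v,v')=\sum_a\frac{v_av'_a}{t_a}.
\end{equation}
We write
\begin{equation}
t=t_1=\dots=t_n,\qquad \Delta=\Big(\sum_a1/t_a\Big)^{-1},\qquad
\mu=\sum_a(t_a-\Delta).
\end{equation}
At $n=0$ we have $\Delta=t_0$ and $\mu=0$, so $t$ measures temperature and
$\Delta$ measures disorder. An invariant metric is an $S_n$-invariant form on
$V\cong\mathbb R^n$ times the form on $\mathfrak g$. Such forms have two
parameters, and hence the family (\ref{sigma}) is closed under renormalization.

\subsection{Cubic theory}
\label{sec:cubic}

Near six dimensions we use soft quaternion fields with
$Q^{ba}=\overline{Q^{ab}}$ and $a\ne b$. Suppose that $N$ equivalent replicas
are critical. The symmetry $\phi^a\to-\phi^a$ forces each label to occur an
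even number of times in an invariant, and two $SU(2)$ doublets form only one
singlet. There is therefore exactly one quadratic and one cubic invariant:
\begin{equation}
\mathcal L=\frac12\sum_{a<b}\big(|\nabla Q^{ab}|^2+r|Q^{ab}|^2\big)
-\lambda\sum_{a<b<c}\re(Q^{ab}Q^{bc}Q^{ca}).
\label{cubic}
\end{equation}
The single-site measure generates $\lambda$, since $Q^{ab}Q^{bc}Q^{ca}=1$ for
the lattice variables. Higher terms are irrelevant for small $\eb$.

On the NL all $n+1$ replicas are equivalent, so the MCP corresponds to $N\to1$.
On the PM-SG boundary away from the MCP, the fields $Q^{a0}$ are massive.
Integrating them out gives local terms with the symmetry $SU(2)^n\rtimes S_n$.
This leads to Eq.~(\ref{cubic}) with $N\to0$, and $D$ enters only through the
bare coefficients.

\section{Analytical Method}
\label{sec:method}

\subsection{FM transition}

For $S=\frac1{4\pi}\int g_{ij}\partial X^i\partial X^j$, the metric flows with
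the logarithmic length scale $\ell$ as $\dd g/\dd\ell=\ep g-b$. In minimal
subtraction, through three loops,~\cite{Friedan,three}
\begin{equation}
b=\mathrm{Ric}+\tfrac12M+\tfrac18Y_1-\tfrac1{16}Y_0-\tfrac12X+\tfrac38W,
\label{beta}
\end{equation}
where, in an orthonormal frame,
\begin{gather}
M_{ij}=R_{iklm}R_{jklm},\qquad W_{ij}=R_{ikjl}M_{kl},\qquad
X_{ij}=R_{imnk}R_{jpqk}R_{mqnp},\nonumber\\
(Y_0)_{ij}=\nabla_iR_{klmn}\nabla_jR_{klmn},\qquad
(Y_1)_{ij}=\nabla_kR_{ilmn}\nabla_kR_{jlmn}.
\end{gather}
To the same order, the scaling dimension of a function on the target space is
its eigenvalue under~\cite{scalar}
\begin{equation}
-\tfrac12\nabla^2-\tfrac3{16}M_{ij}\nabla_i\nabla_j .
\label{gamma}
\end{equation}
We now evaluate these tensors for arbitrary $n$ and $t_a$.

\subsubsection{Curvature and contraction rules}

Take tangent vectors $v_i\otimes x_i$. Define the replica tensors
\begin{equation}
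\delta_{ij}=(v_i,v_j),\qquad
F_k(v_1,\dots,v_k)=\sum_a v_{1a}\cdots v_{ka}/t_a .
\end{equation}
Let $(12|34)$ be the inner product of $f(x_1,x_2)$ and $f(x_3,x_4)$, and define
the color tensors
\begin{equation}
\cs=(12|34),\qquad \ct=(23|14),\qquad \cu=(31|24),\qquad \cs+\ct+\cu=0.
\end{equation}
We divide all complete color contractions by $\dim\mathfrak g$. Each of
$\cs,\ct,\cu$ then has unit norm, and their mutual products are $-1/2$. Since
$\mathfrak g$ is simple, leaving one pair of color indices open gives the same
number times the identity.

The componentwise product $v_1v_2$ splits into a vertical part
$\Delta\delta_{12}(1,\dots,1)$ and a part in $V$. O'Neill's
formula~\cite{Besse} for the quotient of the bi-invariant metric therefore
gives
\begin{equation}
R_{1234}=F_4\,\cs+\Delta\,(2\delta_{12}\delta_{34}\,\cs
-\delta_{23}\delta_{14}\,\ct-\delta_{13}\delta_{24}\,\cu).
\label{curv}
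\end{equation}

All contractions can be expressed through two kinds of bilinear form on $V$,
\begin{equation}
\dg{h}(v,v')=\sum_a h(t_a)\frac{v_av'_a}{t_a},\qquad
U(v,v')=\sum_av_a\sum_bv'_b .
\end{equation}
Inside double brackets, $t$ is the argument of $h$. We identify forms with
matrices, and numbers with multiples of the identity $\dg1$.

A contraction in $V$ inserts the kernel $t_a\delta_{ab}-\Delta$. The trace of
$\dg t$ is thus $\mu$. Because $\sum_av_a/t_a=0$, two tensors $F_{k+1}$ joined
by $k$ lines give $\dg{[(t-\Delta)^k-(-\Delta)^k]/t}$. Let $F$ denote $F_4$
regarded as an operator on $V\otimes V$, and let $\Tr_2$ be the trace over the
second factor. The same kernel gives
\begin{gather}
F\dg h=\dg{(t-2\Delta)h}+\Delta^2\sum_ch(t_c)/t_c,\nonumber\\
\Tr_2F=\dg{t-\Delta},\qquad \Tr_2F^2=\dg{t^2-3t\Delta+3\Delta^2}.
\label{rules}
\end{gather}
From Eqs.~(\ref{curv}) and (\ref{rules}),
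\begin{align}
\mathrm{Ric}&=\Tr_2F+3\Delta=\dg{t+2\Delta},\label{ric}\\
M&=\Tr_2F^2+6\Delta\Tr_2F+(6n+3)\Delta^2=\dg q,
\qquad q=t^2+3t\Delta+6n\Delta^2,\\
W&=(F+3\Delta)M=\dg{(t+\Delta)q}+\Delta^2\mu+(10n+4)\Delta^3 .
\end{align}

\subsubsection{The cubic term}

Regard $R_{ikjl}$ as the element $\mathcal R_{(ij),(kl)}$ of an operator on two
copies of the tangent space, and let $\Pi$ exchange the copies. Then
$X=\Tr_2(\Pi\mathcal R^3)$, and Eq.~(\ref{curv}) reads
\begin{equation}
\mathcal R=(F+2\Delta+\Delta\Pi)E+\Delta KP_{\rm ad}.
\label{Rop}
\end{equation}
Here $E_{(ij),(kl)}=(ik|jl)$, and $(P_{\rm ad})_{(ij),(kl)}=(ij|kl)$ projects on
the adjoint representation. The operator $K$ maps a matrix on $V$ to its trace
times the identity.

The Jacobi identity gives $E=P_{\rm ad}/2$ on antisymmetric color tensors, so
$E^3$ has normalized trace $1/8$ there. It also reduces a triangle of $f$'s to
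$f/2$. The full trace of $E^3$ consists of two such triangles and equals $1/4$,
which leaves $1/8$ for symmetric color tensors.

Let $\Pi_\pm$ project on the symmetric and antisymmetric parts of $V\otimes V$.
Both $F$ and $K$ vanish on the antisymmetric part. With $L=F+\Delta$, we obtain
\begin{align}
8X&=\Tr_2\big\{\Pi_+[(F+3\Delta)^3-(L+2\Delta K)^3]
+\Pi_-(27\Delta^3-\Delta^3)\big\}\nonumber\\
&=6\Delta\Tr_2F^2+24\Delta^2\Tr_2F+26n\Delta^3
-\Tr_2[(L+2\Delta K)^3-L^3].
\end{align}
Equation~(\ref{rules}) gives $L\dg1=\dg t$ and
$L\dg t=\dg{t^2-t\Delta+(n+1)\Delta^2}$, while the matrix square of $\dg t$ is
$\dg{t^2}-\Delta U$. Since $K$ has rank one, the last trace equals
\begin{equation}
2\Delta\big(2L\dg t+\dg{t^2}-\Delta U\big)
+4\Delta^2\big(2n\dg t+\mu\big)+8n^2\Delta^3 .
\end{equation}
Collecting terms,
\begin{equation}
8X=\Delta^2\big[(10-8n)\dg t-(10-22n+8n^2)\Delta-4\mu+2U\big].
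\end{equation}

\subsubsection{The derivative terms}

The target is a normal homogeneous space. The covariant derivative of an
invariant tensor along $v_0\otimes x_0$ is therefore minus the sum, over its
arguments, of the replacements~\cite{Besse}
\begin{equation}
v_i\otimes x_i\to[v_0v_i-\Delta\delta_{0i}(1,\dots,1)]\otimes f(x_0,x_i).
\end{equation}
Let a superscript $(i)$ denote the replacement $x_i\to f(x_0,x_i)$. Invariance
gives $\sum_i\cs^{(i)}=0$, and likewise for $\ct$ and $\cu$. The terms
containing $F_5$ cancel, and
\begin{equation}
\nabla_0R_{1234}=\Delta\sum_{0\le j<k\le4}\delta_{jk}\,
F_3(\text{other three legs})\,C_{jk},
\label{dR}
\end{equation}
with
\begin{equation}
C_{0i}=\cs^{(i)},\qquad
C_{jk}=\begin{cases}
2(\cs^{(j)}+\cs^{(k)}),& jk=12,34,\\
-(\ct^{(j)}+\ct^{(k)}),& jk=14,23,\\
-(\cu^{(j)}+\cu^{(k)}),& jk=13,24.
\end{cases}
\end{equation}

The color products follow from the Jacobi and triangle rules. For $SU(2)$ they
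can also be read off from
$f_{\alpha\beta\gamma}=\varepsilon_{\alpha\beta\gamma}/\sqrt2$. Put $c_{jk}=4$
for $jk=12,34$, and $c_{jk}=1$ for the other pairs in $\{1,2,3,4\}$. Then
\begin{equation}
C_{0i}\cdot C_{0i}=1,\quad \sum_{i\ne j}C_{0i}\cdot C_{0j}=-4,\quad
C_{jk}\cdot C_{jk}=c_{jk},\quad C_{0i}\cdot C_{jk}=\pm\tfrac14c_{jk},
\end{equation}
with the upper sign when $i\in\{j,k\}$. Complementary pairs in $\{1,2,3,4\}$
have product $-c_{jk}$. Distinct overlapping pairs in that set are orthogonal.

The replica contractions involve
\begin{gather}
B_{ij}=(F_3)_{ikl}(F_3)_{jkl}=\dg{t-2\Delta}_{ij},\qquad
\Tr B=\mu-2n\Delta,\nonumber\\
Z_{ij}=(F_3)_{ijk}(F_3)_{kll}=\dg{t-(n+1)\Delta}_{ij},\qquad
(F_3)_{ikk}(F_3)_{jll}=U_{ij}.
\end{gather}
Multiply two terms of Eq.~(\ref{dR}), leaving one leg open. There are three
cases.
\begin{itemize}
\item Equal pairs give $\Tr B$ if the open leg is in the pair, and $nB$
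otherwise. The total color weights are $4$ and $12$ when leg $0$ is open, and
$7$ and $9$ when leg $1$ is open.
\item Pairs sharing one leg give $B$. Their total weight is $-4+12=8$.
\item Disjoint pairs give $U$ if the open leg is in neither pair, and $Z$
otherwise. The weights are $-12$ and $-12$ for leg $0$, and $-3$ and $-21$ for
leg $1$.
\end{itemize}
It follows that
\begin{align}
Y_0&=\Delta^2[4\Tr B+(12n+8)B-12Z-12U],\\
Y_1&=\Delta^2[7\Tr B+(9n+8)B-21Z-3U].\label{Y1}
\end{align}

\subsubsection{Replica limit}

At $n=\mu=0$, Eqs.~(\ref{beta}) and (\ref{ric})--(\ref{Y1}) give
$b=\dg h+\frac14\Delta^2U$, where
\begin{equation}
h(t)=t+2\Delta+\tfrac12t^2+\tfrac32t\Delta
+\tfrac38t^3+\tfrac32t^2\Delta-\tfrac78t\Delta^2+3\Delta^3 .
\end{equation}
The covector $v\mapsto v_a-v_b$ has squared norm $t_a+t_b$. Its dual vector
$v^{ab}$ has entry $t_a$ at $a$, entry $-t_b$ at $b$, and zeros elsewhere. The
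flow of the inverse metric is thus
\begin{equation}
\Big(\frac{\dd}{\dd\ell}+\ep\Big)(t_a+t_b)=b(v^{ab},v^{ab})
=t_ah(t_a)+t_bh(t_b)+\tfrac14\Delta^2(t_a-t_b)^2 .
\end{equation}
Taking first $a,b\ge1$ and then $b=0$, we arrive at
\begin{subequations}
\label{flow}
\begin{align}
\frac{\dd t}{\dd\ell}&=t\Big[-\ep+t+2\Delta+\tfrac12t^2+\tfrac32t\Delta
+\tfrac38t^3+\tfrac32t^2\Delta-\tfrac78t\Delta^2+3\Delta^3\Big],\\
\frac{\dd\Delta}{\dd\ell}&=-\ep\Delta+3\Delta^2+2\Delta^3+4\Delta^4
+\tfrac14\Delta^2(t-\Delta)^2 .\label{flowD}
\end{align}
\end{subequations}
The omitted terms are of fifth order in $(t,\Delta)$.

Along the geodesic generated by $v\otimes x$, the order parameter varies as
$\phi^ae^{s(v_a-v_b)x}\phi^{b\dagger}$. For $SU(2)$, an orthonormal basis of
$\mathfrak g$ satisfies $\sum_\alpha x_\alpha^2=-3/2$. By Eq.~(\ref{gamma}), the
dimension of $Q^{ab}$ is $\frac34[t_a+t_b+\frac38M(v^{ab},v^{ab})]$, that is,
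\begin{equation}
x_{ab}=\chi(t_a)+\chi(t_b),\qquad
\chi(t)=\tfrac34t\big[1+\tfrac38t(t+3\Delta)\big].
\label{dim}
\end{equation}
At a fixed point, $x_{a0}=\beta/\nu=(d-2+\eta)/2$.

\subsection{SG transition}

\subsubsection{Equivalence to $m=-2$}

The field theory of the $m$-component vector SG~\cite{HLC} has the form
(\ref{cubic}), with real $m\times m$ matrices $Q^{ab}$ and a trace in place of
the real part. We compare the two theories diagram by diagram. The argument
adapts the known duality between orthogonal and symplectic random
matrices.~\cite{MW}

Fix a closed diagram with $n_v$ vertices and $n_e$ lines, and fix the replica
labels on every line. The replica lines form $n_f$ closed loops, which are the
faces of a ribbon graph. In the vector SG, the sum over components is
$m^{n_f}$. In Eq.~(\ref{cubic}), each line instead carries a sum over
$e\in\{1,\mathrm i,\mathrm j,\mathrm k\}$. For any quaternions $y,z$,
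\begin{gather}
\sum_e\re(ey)\,\re(\bar ez)=\re(yz),\qquad
\sum_e\re(ey\bar ez)=4\,\re y\;\re z,\nonumber\\
\sum_e\re(eyez)=-2\,\re(\bar yz).
\end{gather}

The first identity contracts a line between different vertices, where we may
reverse a vertex using $\re\bar y=\re y$. The second removes an untwisted loop
and splits its vertex in two. The third removes a twisted loop and reverses one
arc of the vertex. All three operations preserve $n_f$. They lower $n_e-n_v$ by
$0$, $2$, and $1$, and give factors $1$, $(-2)^2$, and $-2$, respectively. When
no lines remain, the weight is $1$ and $n_f=n_v$. The original weight is
therefore
\begin{equation}
(-2)^{n_f+n_e-n_v}=(-2)^{n_f}(-2)^{n_v/2},
\label{dual}
\end{equation}
where we used $n_e=3n_v/2$.

The second factor is absorbed by $\lambda^2\to-2\lambda^2$. Because the
quadratic and cubic invariants are unique, the weights of two- and three-point
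diagrams are ratios of closed-diagram weights. Hence, for every $N$ and to all
orders in $\eb$, the exponents $\nu$ and $\eta$ of Eq.~(\ref{cubic}) equal those
of the vector theory at $m=-2$.

\subsubsection{Three-loop invariants}

Through three loops, a cubic theory is specified by five
numbers.~\cite{BKM,Gracey} Let $\Theta$ be the weight of two vertices joined by
three lines. Then $T_2$ is $\Theta$ divided by the number of fields. The numbers
$T_3$, $T_5$, $T_{71}$, and $T_{72}$ are the weights of the tetrahedron,
$K_{3,3}$, the cube, and the four-rung M\"obius ladder, each divided by
$\Theta$.

Let $\Lambda$ be the operator that exchanges one field between two others, and
let $\Pi$ again swap the two. Closing a ladder with or without a twist gives
\begin{equation}
\Tr\,\Pi\Lambda^k=\Theta,\ \Theta T_3,\ \Theta T_5,\ \Theta T_{72}
\quad(k=1,2,3,4),\qquad \Tr\,\Lambda^4=\Theta T_{71}.
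\end{equation}
We diagonalize $\Lambda$ in the vector theory according to the number of
replica labels shared by the two fields.
\begin{itemize}
\item If none is shared, $\Lambda$ is the adjacency matrix of an octahedron on
the six ordered pairings of four labels.
\item On fields $(ac),(cb)$, it is the sum of two commuting operators. One swaps
$a$ and $b$. The other acts only on the $O(m)$ singlet at $c$, and moves $c$ to
any other label different from $a,b$ with amplitude $m$.
\item On fields $(ab),(ab)$, each label carrying a singlet moves in the same
way. Two singlets give $m$ times the adjacency matrix of the line graph of the
complete graph $K_N$. One singlet gives $m$ times that of $K_{N-1}$.
\end{itemize}

\begin{table}[htbp]
\caption{Nonzero spectrum of $\Lambda$, with $p=N-3$. The last two columns are
to be multiplied by the prefactor.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
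Shared labels&Prefactor&Eigenvalue&Multiplicity&Trace of $\Pi$\\ \hline
0&$m^4\binom N4$&$4$&$1$&$1$\\
 &&$-2$&$2$&$2$\\
1&$m^2\binom N2$&$mp\pm1$&$1$&$\pm1$\\
 &&$-m\pm1$&$p$&$\pm p$\\
 &&$\pm1$&$(N-2)(m^2-1)$&$\pm(N-2)(m-1)$\\
2&$1$&$2m(N-2)$&$1$&$1$\\
 &&$m(N-4)$&$N-1$&$N-1$\\
 &&$-2m$&$Np/2$&$Np/2$\\
 &&$m(N-2)$&$N(m^2-1)$&$N(m-1)$\\
 &&$-m$&$N(N-2)(m^2-1)$&$N(N-2)(m-1)$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} lists the resulting spectrum. Summing powers of the eigenvalues
gives $\Theta=m^3N(N-1)(N-2)$ and, with $p=N-3$,
\begin{gather}
T_2=2m(p+1),\qquad T_3=mp+1,\qquad T_5=6mp+2,\nonumber\\
T_{71}=m^3(p^3+2p+1)+m(25p+3),\qquad
T_{72}=m^2(5p^2-3p+1)+m(19p+2).
\label{Ts}
\end{gather}

We insert these in the RG functions of the general cubic theory, Eqs.~(3.1),
(3.2), and (3.4) of Ref.~\onlinecite{Gracey}. With $u$ the squared coupling in
that convention and $\zeta=\zeta(3)$, the fixed point obeys
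\begin{align}
\eb={}&(4T_3-T_2)\frac u2+(-11T_2^2+66T_2T_3-108T_3^2-72T_5)\frac{u^2}{72}
\nonumber\\
&+\big[-821T_2^3+6078T_2^2T_3-12564T_2T_3^2-11664T_3^3
+(2592\zeta-9288)T_2T_5\nonumber\\
&\quad+(61344-51840\zeta)T_3T_5+20736T_{71}
+(62208\zeta-20736)T_{72}\big]\frac{u^3}{10368},\label{fp6}
\end{align}
and the exponents are
\begin{align}
\eta={}&-T_2\frac u6+T_2(24T_3-11T_2)\frac{u^2}{216}\nonumber\\
&+T_2\big[-821T_2^2+3222T_2T_3-3060T_3^2+(2592\zeta-4536)T_5\big]
\frac{u^3}{31104},\\
\frac1\nu={}&2-\eta-T_2u+T_2(24T_3-T_2)\frac{u^2}{24}\nonumber\\
&+T_2\big[-380T_2^2+(711+432\zeta)T_2T_3-(1170+864\zeta)T_3^2-756T_5\big]
\frac{u^3}{864}.\label{nu6}
\end{align}
In this convention a real coupling in the vector theory has $u<0$. By
Eq.~(\ref{dual}), a real $\lambda$ in the $SU(2)$ theory has $u>0$.

\section{Results}
\label{sec:results}

\subsection{Checking validity}

For $n=1$ the target is $S^3$, so every tensor must depend only on
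$\sigma=t_0+t_1$. In this case
\begin{gather}
\dg t=\mu=\sigma-2\Delta,\qquad U=\sigma-4\Delta,\nonumber\\
\dg{t^2}=\sigma^2-3\Delta\sigma,\qquad
\dg{t^3}=\sigma^3-4\Delta\sigma^2+2\Delta^2\sigma .
\end{gather}
Our formulas give $X=Y_0=Y_1=0$ and $b=\sigma+\frac12\sigma^2+\frac38\sigma^3$.
All dependence on $\Delta$ cancels, and we recover the known three-loop $O(4)$
result.~\cite{HB}

For any $n$, the choice $t_a=n+1$ gives an Einstein metric with $\Delta=1$. All
the tensors are then multiples of the identity:
\begin{equation}
\mathrm{Ric}=n+3,\quad M=n^2+11n+4,\quad X=-\tfrac52n(n-1),\quad
Y_0=16n^2-8n-8 .
\end{equation}
The Lichnerowicz identity requires $Y_0=-2\,\mathrm{Ric}\,M+2I+4X$, where
$I=4\Tr[(1-\Pi)\mathcal R^3]/(n\dim\mathfrak g)$. The nonzero eigenvalues of $F$
are $n$ (once) and $n-1$ ($n$ times), so Eq.~(\ref{Rop}) gives
$I=n^3+27n^2+28n+8$. The identity holds for all $n$. This tests the derivative
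terms against the cubic terms.

The flow (\ref{flow}) preserves the NL $t=\Delta$, as gauge symmetry requires.
Finally, Eqs.~(\ref{Ts})--(\ref{nu6}) reproduce the first-order value
$\eta=-m\eb/[3(2m-1)]$ for the vector SG~\cite{HLC} and $\eta=-\eb/3$ for the
Ising MCP.~\cite{LH}

\subsection{FM-PM boundary}

For small $\ep$, Eq.~(\ref{flow}) has four fixed points at weak coupling. To
leading order they are
\begin{equation}
(t,\Delta)=(0,0),\qquad \mathrm P=(\ep,0),\qquad
\mathrm N=(\ep/3,\ep/3),\qquad \mathrm Z=(0,\ep/3).
\end{equation}
The origin is stable, and its basin is the FM phase. The pure $O(4)$ point P and
the zero-temperature point Z are saddles. The point N is unstable in both
directions and is the MCP.

The eigenvalue of $\Delta$ at P is $2-d$. This value is exact, because the
random gauge field couples to a conserved current of dimension $d-1$, so that
its variance has eigenvalue $d-2(d-1)$. This perturbation breaks $O(4)$ to
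$SU(2)$ in each sample. It is distinct from the random-energy perturbation
tested by the Harris criterion,~\cite{Harris} whose eigenvalue $2/\nu-d$ is also
negative.

We can follow the boundary beyond weak disorder. Put $z=(1-3\Delta/\ep)^{1/3}$.
At one loop, $\dd z/\dd\ell=\ep z(1-z^3)/3$, and the curve
\begin{equation}
t=\frac\ep3(1+z+z^2),\qquad 0\le z\le1,
\label{upper}
\end{equation}
is invariant: both sides have the derivative $\ep^2z(1+2z)(1-z^3)/9$. The curve
runs from N to P and is the stable manifold of P. Every point on it with $z>0$
flows to P. A connection from a hyperbolic source to a saddle persists under
small changes of the flow, and higher loops are of relative order $\ep$. Thus
\emph{the entire FM boundary above the MCP belongs to the $O(4)$ class}, with
\begin{equation}
1/\nu_{\rm P}=\ep+\tfrac12\ep^2+\tfrac14\ep^3+O(\ep^4).
\label{nuP}
\end{equation}

\subsection{Multicritical point}

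At N we have $t=\Delta=g$ with $\ep=3g+2g^2+4g^3$, so
\begin{equation}
g=\tfrac13\ep-\tfrac2{27}\ep^2-\tfrac4{243}\ep^3+O(\ep^4).
\end{equation}
The stability matrix is triangular. Its eigenvalue along the NL is
$1/\nu_{\rm N}=3g+4g^2+12g^3$. The eigenvalue along the temperature axis is
$y_T=g+\frac52g^2+\frac{13}4g^3$. Equation~(\ref{dim}) gives
$\ep+\eta_{\rm N}=3g+\frac92g^3$ for both FM and SG correlations. Up to
$O(\ep^4)$,
\begin{equation}
\begin{aligned}
1/\nu_{\rm N}&=\ep+\tfrac29\ep^2+\tfrac{16}{81}\ep^3,\\
y_T&=\tfrac13\ep+\tfrac{11}{54}\ep^2-\tfrac{19}{972}\ep^3,\\
\eta_{\rm N}&=-\tfrac29\ep^2+\tfrac{19}{162}\ep^3 .
\end{aligned}
\label{expN}
\end{equation}
The first two series hold for every compact simple $G$. The third is specific to
$SU(2)$.

Near six dimensions, $m=-2$ and $N=1$ give
$(T_2,T_3,T_5,T_{71},T_{72})=(4,5,26,182,180)$. Equation~(\ref{fp6}) yields
$u=\eb/8+0.092990\,\eb^2-0.107778\,\eb^3$, and
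\begin{equation}
\begin{aligned}
1/\nu_{\rm N}&=2-\tfrac5{12}\eb-\tfrac{413}{13824}\eb^2+0.2821\,\eb^3
+O(\eb^4),\\
\eta_{\rm N}&=-\tfrac1{12}\eb-\tfrac{553}{13824}\eb^2+0.0890\,\eb^3+O(\eb^4).
\end{aligned}
\label{expN6}
\end{equation}
For general $m$, the first-order result is
$1/\nu_{\rm N}=2-5m\eb/[3(3m-2)]$. It depends on the symmetry. In particular,
the $SU(2)$ value differs from the Ising value $2-5\eb/3$.

\subsection{FM boundary below the multicritical point}

At one loop, the segment $\Delta=\ep/3$, $0\le t<\ep/3$, flows to Z. This is
again a connection from a source to a saddle, so Z governs the whole lower
boundary. At Z,
\begin{equation}
\ep=3\Delta+2\Delta^2+\tfrac{17}4\Delta^3,\qquad
\Delta=g-\ep^3/324+O(\ep^4).
\end{equation}
Temperature is irrelevant there, with eigenvalue
$-\theta=-\ep+2\Delta+3\Delta^3$. Up to $O(\ep^4)$, the exponents of this
universality class are
\begin{equation}
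\begin{aligned}
1/\nu_{\rm Z}&=\ep+\tfrac29\ep^2+\tfrac{35}{162}\ep^3,\\
\theta&=\tfrac13\ep+\tfrac4{27}\ep^2-\tfrac{35}{486}\ep^3,\\
(\beta/\nu)_{\rm Z}&=\tfrac14\ep-\tfrac1{18}\ep^2+\tfrac{35}{1296}\ep^3 .
\end{aligned}
\end{equation}

Through two loops, Eq.~(\ref{flowD}) does not contain $t$. To that order the
boundary is vertical and $\nu_{\rm Z}=\nu_{\rm N}$. The last term of
Eq.~(\ref{flowD}) changes both conclusions. Write the boundary as $t=g\tau$,
$\Delta=g-\frac14g^3H(\tau)$. To leading order,
$\dd\tau/\dd\ell=g\tau(\tau-1)$, and Eq.~(\ref{flowD}) becomes
\begin{equation}
\tau(\tau-1)H'=3H-(1-\tau)^2 .
\end{equation}
The homogeneous solution $[(1-\tau)/\tau]^3$ diverges at $\tau=0$. The stable
manifold of Z is therefore the unique bounded solution,
\begin{equation}
H(\tau)=\Big(\frac{1-\tau}{\tau}\Big)^3\int_0^\tau\frac{s^2\,\dd s}{(1-s)^2}
=\Big(\frac{1-\tau}{\tau}\Big)^3
\Big[\tau+\frac{\tau}{1-\tau}+2\ln(1-\tau)\Big].
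\end{equation}
It is positive for $0\le\tau<1$, with $H(0)=1/3$ and $H\simeq(1-\tau)^2$ near
the MCP.

It remains to show that this shift is not canceled when we return to the lattice
parameters. At the lattice scale, the renormalized coupling is a power series
$\Delta=\Phi(t_b,\Delta_b)$ in $t_b=T/2\pi$ and $\Delta_b=1/2\pi D$. Two
symmetries restrict its temperature dependence.

First, at linear order in $\Delta_b$, different replicas interact through the
product of their conserved lattice currents. The normalization of these currents
is fixed by the Ward identity. Hence $\Phi=\Delta_b+O(\Delta_b^2)$ at every order
in $t_b$.

Second, allow a separate temperature for each replica and linearize about the
NL. The matching commutes with $S_{n+1}$. Perturbations of the metric are
labeled by unordered pairs of replicas, and they contain the standard
representation of $S_{n+1}$ exactly once. Its $S_n$-invariant vector,
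$(\delta t_0,\delta t)\propto(-n,1)$, is thus mapped to a multiple of itself. At
$n=0$ this says that $\partial\Phi/\partial t_b=0$ on the NL. The same symmetry
fixes the scaling axes of the Ising MCP.~\cite{LH}

It follows that $\Phi(t_b,\Delta_b)-\Phi(\Delta_b,\Delta_b)$ is divisible by
$\Delta_b^2(t_b-\Delta_b)^2$. It is $O(\ep^4)$ on the boundary, whereas the shift
found above is of order $\ep^3$. With $(T_{\rm N},D_{\rm N})$ the location of the
MCP, the critical disorder of the lattice model is therefore
\begin{equation}
\frac{1/D_c(T)}{1/D_{\rm N}}
=1-\frac{\ep^2}{36}\,H\!\Big(\frac T{T_{\rm N}}\Big)+O(\ep^3),
\qquad 0\le T\le T_{\rm N}.
\label{reent}
\end{equation}
Thus \emph{the boundary is reentrant}, with a relative shift $\ep^2/108$ at
$T=0$. Its leading amplitude and shape are independent of the regularization and
of the simple group $G$. The sign agrees with the exact exclusion of FM order
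for $1/D>1/D_{\rm N}$,~\cite{ON} which we did not use in the calculation.

\subsection{PM-SG boundary}

For $m=-2$ and $N=0$, the invariants are
$(T_2,T_3,T_5,T_{71},T_{72})=(8,7,38,400,330)$. The coupling flows as
$\dd u/\dd\ell=\eb u-10u^2+\dots$. There is a single nontrivial perturbative
fixed point,
\begin{equation}
u=\eb/10+0.069944\,\eb^2-0.069693\,\eb^3 .
\end{equation}
It lies at real $\lambda$ and attracts every small nonzero cubic coupling. By
Sec.~\ref{sec:cubic}, changing $D$ only changes the starting point of this flow.
Within the $\eb$ expansion, \emph{the whole PM-SG boundary away from the MCP is
therefore in one universality class}, with
\begin{equation}
\begin{aligned}
1/\nu_{\rm SG}&=2-\tfrac23\eb+\tfrac{101}{2700}\eb^2+0.3335\,\eb^3+O(\eb^4),\\
\eta_{\rm SG}&=-\tfrac2{15}\eb-\tfrac{859}{13500}\eb^2+0.1148\,\eb^3+O(\eb^4).
\end{aligned}
\label{expSG}
\end{equation}
The first coefficient of $\eta$ is $-1/3$ for the Ising SG, $-1/6$ for the XY
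GG,~\cite{HM} and $-4/21$ for the four-component vector SG. The $SU(2)$ GG
differs from all three, even though its pure limit is the four-component
ferromagnet.

\section{Discussion}
\label{sec:disc}

We have derived, in controlled expansions, the two forms of universality that
Ref.~\onlinecite{TTOO} observed at selected disorder strengths, and have
extended them to entire boundaries. The same calculation gives quantities that
were not determined there: the second multicritical exponent, the exponents of
the lower FM boundary, and the shape of that boundary.

Setting $\ep=1$ is uncontrolled, but it allows a comparison with the
simulations. Equation~(\ref{upper}) gives $1/3$ for the ratio of the
multicritical temperature to the pure critical temperature. The measured ratio
is $0.7284/2.1372=0.341$.~\cite{TTOO} The last two partial sums for
$\eta_{\rm N}$ are $-0.22$ and $-0.10$, and the $[2/1]$ Pad\'e approximant is
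$-8/55=-0.145$. The measured values $\nu=0.987(1)$ and $\beta=0.4235(7)$
correspond to $\eta\simeq-0.142$.

The direct sum for $1/\nu_{\rm N}$ is $1.42$, well above the measured $1.013$.
The pure series (\ref{nuP}) overshoots by a similar amount, giving $1.75$ instead
of $1.337$.~\cite{Hasenbusch} Their difference,
\begin{equation}
1/\nu_{\rm P}-1/\nu_{\rm N}=\tfrac5{18}\ep^2+\tfrac{17}{324}\ep^3,
\end{equation}
is $0.330$ at $\ep=1$, against the measured $0.323$. Combined with the pure
exponent, it gives $\nu_{\rm N}\simeq0.99$. Expanding the ratio
$\nu_{\rm P}/\nu_{\rm N}$ instead gives $\nu_{\rm N}\simeq0.93$, so the close
agreement should not be read as an error estimate. The series (\ref{expN6}) and
(\ref{expSG}) grow too quickly to be useful at $\eb=3$. We do not claim to
improve the numerical precision of the exponents measured in three dimensions.

Our results also delimit superuniversality. Near two dimensions, $\nu_{\rm N}$
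and $y_T$ are the same for all simple groups through three loops. Near six
dimensions, $\nu_{\rm N}$ depends on the symmetry at one loop. Superuniversality
therefore cannot follow from the Nishimori symmetry in every dimension. This
does not exclude a property special to $d=3$, which is the case proposed in
Ref.~\onlinecite{Delfino}.

Several predictions can be tested by simulation. At $\ep=1$,
Eq.~(\ref{expN}) gives $y_T\simeq0.5$, and Eq.~(\ref{reent}) suggests a
reentrance of the order of one percent in $1/D$. The sigma model does not
identify the strongly coupled phase beyond the lower boundary. If Z continues to
the FM-SG fixed point in three dimensions, that transition should have $\nu$
close to its multicritical value, since
$1/\nu_{\rm Z}-1/\nu_{\rm N}=\ep^3/54+O(\ep^4)$. Its ratio $\beta/\nu$ should be
only about half as large as at the MCP.

\end{document}
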